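\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumitem}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\IR}{\mathsf{IR}}
\newcommand{\pIR}{\mathsf{IR}^{+}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mor}[1]{(#1{\Rightarrow}#1)}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
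\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{When Positive Inductive-Recursive Types Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive inductive-recursive definitions specify data types as initial
algebras of endofunctors on $\Fam(\C)$. Ghani, Malatesta and Nordvall
Forsberg showed that these algebras exist if the universe of sets is
Mahlo and $\C$ has connected colimits. We replace their hypotheses by a
necessary and sufficient condition, valid for every category $\C$. For
locally small $\C$, the condition is that the universe is Mahlo or $\C$ is
essentially small. We also answer their composition question for positive
codes: the definable functors fail to be closed under composition whenever
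$\C$ is locally small and not equivalent to a discrete category. Our
existence theorem nevertheless covers all composites and, over a Mahlo
universe, nested initial algebras too.
\end{abstract}

\maketitle

\section{Introduction}

A theory of data types has two tasks. It must give us a language for
writing down recursive equations, and it must tell us that these equations
have solutions. For ordinary inductive types the second task is routine:
the arities of the constructors are known in advance, and they tell us for
how long to iterate. In an inductive-recursive definition~\cite{Dyb}, the
arities are themselves produced during the iteration.

Consider a universe $(U,T)$ with a name for $\N$ and closed under
$\Pi$-types:
\[
U\cong 1+\textstyle\sum_{u\in U}U^{Tu},\qquad
T(\ast)=\N,\qquad T(u,f)=\prod_{x\in Tu}T(fx).
\]
Each new name $u$ brings a new arity $Tu$, and it is not obvious that the
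process ever stops. Dybjer and Setzer~\cite{DS99,DS03} described such
definitions by a system $\IR$ of codes, and used a Mahlo cardinal to show
that it does. In their theory, $T$ takes values in a discrete category.
Ghani, Malatesta and Nordvall Forsberg~\cite{GMNF} introduced a system
$\pIR$ of \emph{positive} codes, where $T$ takes values in any category
$\C$. Their existence theorem~\cite[Theorem~7.2]{GMNF} says that, over a
Mahlo universe, all $\pIR$ functors on $\Fam(\C)$ have initial algebras,
provided that $\C$ has connected colimits. They ask whether $\IR$ and
$\pIR$ functors are closed under composition. Ghani, McBride, Nordvall
Forsberg and Spahn~\cite{GMNS} later reduced the question for $\IR$ to
closure under powers. They also extended the existence theorem, for
discrete categories, to a system of codes which does compose.

This leaves open what the existence theorem really needs. The colimit
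hypothesis excludes the groupoid $\Set^{\cong}$ of sets and bijections,
over which the universe above is treated in~\cite{GMNF}. As for the Mahlo
cardinal, there is good reason for it when $\C$ is large and discrete:
an external Mahlo universe can be defined by
induction-recursion~\cite{DS03}, and Levy~\cite{Levy} proved that
generation principles modelled on induction-recursion are equivalent over
ZFC to Mahlo's principle. But these constructions apply arbitrary
functions to previously decoded values. A positive code must be functorial
in those values, so one could hope that a category with many morphisms
admits only harmless definitions.

We determine the exact hypothesis (Theorem~\ref{thm:main}). Let
$\Set=V_\kappa$ with $\kappa$ inaccessible. For locally small $\C$, the
result reads:
\begin{quote}
\emph{Every $\pIR$ functor on $\Fam(\C)$ has an initial algebra if and
only if $\kappa$ is Mahlo or $\C$ is essentially small.}
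\end{quote}
Thus colimits are never needed, whereas each single locally small category
which is not essentially small already forces $\kappa$ to be Mahlo. For
arbitrary $\C$, essential smallness is replaced by the condition that every
functor $\C^A\to\Set$, with $A$ small, has values of bounded cardinality.

After recalling $\pIR$ (Section~\ref{sec:codes}), we isolate a property
of $\pIR$ functors which is stable under composition
(Section~\ref{sec:gauges}). We show that this takes us strictly beyond
$\pIR$, by answering the composition question for positive codes in the
negative (Section~\ref{sec:comp}). We then explain how initiality in
$\Fam(\C)$ can be derived in type theory from the rules of plain $\IR$
(Section~\ref{sec:plain}). The main theorem is proved in
Section~\ref{sec:exist}, which depends only on Sections~\ref{sec:codes}
and~\ref{sec:gauges}.

Outside Section~\ref{sec:plain}, we work in ZFC with a fixed strongly
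inaccessible cardinal $\kappa$. A set is \emph{small} if it has fewer than
$\kappa$ elements, and we tacitly replace small sets by copies in
$\Set=V_\kappa$. The objects and morphisms of a category may form sets of
any size. A category is \emph{locally small} if its hom-sets are small,
and \emph{essentially small} if its set of isomorphism classes is small as
well. By a \emph{regular} cardinal we always mean an uncountable regular
cardinal below $\kappa$. We recall that $\kappa$ is \emph{Mahlo} if for
every $f:\kappa\to\kappa$ some regular $\lambda$ is closed under $f$,
i.e.\ satisfies $f(\alpha)<\lambda$ for all $\alpha<\lambda$.

\section{Positive Codes and Their Functors}\label{sec:codes}

We begin with the category in which our data types live.

\begin{definition}
An object of $\Fam(\C)$ is a pair $\bX=(X,P)$ of a small set $X$ and a
function $P$ from $X$ to the objects of $\C$. A morphism
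$(h,k):(X,P)\to(Y,Q)$ consists of $h:X\to Y$ and arrows $k_x:Px\to Q(hx)$.
It is \emph{split cartesian} if all $k_x$ are identities, and an
\emph{embedding} if moreover $h$ is injective.
\end{definition}

We write $\ran\bX=P[X]$, and $\bX|Z$ for the subfamily on $Z\subseteq X$.
Small coproducts of families are disjoint unions. For a functor $F$ with
values in $\Fam(\C)$, we write $F_0$ and $F_1$ for its two components.

\begin{definition}[{\cite[Definition 3.1]{GMNF}}]\label{def:codes}
The objects (\emph{codes}) and morphisms of the category $\pIR(\C)$ are
generated simultaneously. The codes are
\begin{itemize}
\item $\iota\,c$, for an object $c$ of $\C$;
\item $\sigma_Af$, for a small set $A$ and a function $f:A\to\pIR(\C)$;
\item $\delta_AF$, for a small set $A$ and a functor $F:\C^A\to\pIR(\C)$.
\end{itemize}
The morphisms, which compose componentwise, are
\begin{itemize}
\item $\mor\iota(u):\iota\,c\to\iota\,c'$, for $u:c\to c'$;
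\item $\mor\sigma(u,\rho):\sigma_Af\to\sigma_Bg$, for $u:A\to B$ and
$\rho_a:fa\to g(ua)$;
\item $\mor\delta(u,\rho):\delta_AF\to\delta_BG$, for $u:B\to A$ and
$\rho_p:Fp\to G(p\circ u)$ natural in $p\in\C^A$.
\end{itemize}
We write $\gamma+\gamma'$ for a $\sigma$ code with two summands.
\end{definition}

To describe the semantics, let $\Phi:\C^A\to[\Fam(\C),\Fam(\C)]$ be a
functor and put
\[
(\Delta_A\Phi)(X,P)=\sum_{g:A\to X}\Phi(Pg)(X,P).
\]
A morphism $m=(h,k):(X,P)\to(Y,Q)$ maps the summand $g$ to the summand
$hg$ by $\Phi(Qhg)(m)\circ\Phi(kg)_{(X,P)}$, where $(kg)_a=k_{ga}$. We
will often use the following observation.
\begin{equation}\label{eq:star}
\text{If $k_x$ is an identity for all $x\in g[A]$, this map is
$\Phi(Pg)(m)$.}\tag{$\star$}
\end{equation}
The interpretation functor
$\sem{-}:\pIR(\C)\to[\Fam(\C),\Fam(\C)]$ of~\cite[Theorem~3.3]{GMNF} is
given on codes by
\[
\sem{\iota\,c}\bX=(1,c),\qquad
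\sem{\sigma_Af}=\sum_{a\in A}\sem{fa},\qquad
\sem{\delta_AF}=\Delta_A\sem{F-}.
\]
The morphism $\mor\iota(u)$ acts as $(\id,u)$. The morphism
$\mor\sigma(u,\rho)$ maps the summand $a$ to the summand $ua$ by
$\sem{\rho_a}$, and $\mor\delta(u,\rho)$ maps the summand $g$ to the
summand $gu$ by $\sem{\rho_{Pg}}$. An \emph{$\pIR$ functor} is a functor
isomorphic to some $\sem\gamma$.

One may allow more morphisms between codes, and thereby obtain more
codes~\cite[Remark~3.4]{GMNF}. The next definition covers all such choices
at once.

\begin{definition}\label{def:gen}
The \emph{generalised $\pIR$ functors} form the least class of
endofunctors on $\Fam(\C)$ which contains the constant functors $(1,c)$,
is closed under small coproducts, and contains $\Delta_A\Phi$ whenever it
contains $\Phi(p)$ for all $p\in\C^A$.
\end{definition}

Each $\sem\gamma$ is in this class. We prove our positive results for the
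whole class, and build our counterexamples using only
Definition~\ref{def:codes}.

\section{Gauged Functors}\label{sec:gauges}

An element of $\sem\gamma_0\bX$ mentions only part of $\bX$. The size of
that part need not be bounded in advance, but it is controlled by the
objects which occur in $\bX$. We now express this without reference to
codes.

\subsection{Supports and gauges}

Let $F:\Fam(\C)\to\Fam(\D)$. A subset $Z\subseteq X$ \emph{supports}
$x\in F_0\bX$ if $x$ is in the image of $F_0(\bX|Z)\to F_0\bX$. In that
case every larger subset supports $x$, and $Z$ supports the image of $x$
under any natural transformation $F\to F'$.

\begin{definition}
Let $\varphi$ be a monotone function from small sets of objects of $\C$
to $\kappa$. A family $\bX$ is \emph{$\lambda$-closed} for $\varphi$ if
$\varphi(T)<\lambda$ for all $T\subseteq\ran\bX$ with $|T|<\lambda$. We
call $\varphi$ a \emph{gauge} for $F$ if, whenever $\lambda$ is regular
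and $\bX$ is $\lambda$-closed, each element of $F_0\bX$ has a support of
size less than $\lambda$.

The functor $F$ is \emph{gauged} if it preserves split cartesian
morphisms, preserves embeddings, and has a gauge. It is \emph{bounded} if
in addition the gauge can be chosen constant.
\end{definition}

Having a constant gauge is equivalent to the existence of a cardinal
$\nu<\kappa$ such that all elements of all $F_0\bX$ have supports of size
at most $\nu$.

\begin{proposition}\label{prop:gauged}
Every generalised $\pIR$ functor is gauged.
\end{proposition}
\begin{proof}
We use induction on Definition~\ref{def:gen}. Constant functors have gauge
$0$, and a small coproduct has the supremum of the gauges of its summands.
The preservation properties are clear in both cases. For $\Delta_A\Phi$
they follow from~\eqref{eq:star}, since $g\mapsto hg$ is injective when
$h$ is. Choose a gauge $\varphi_p$ for each $\Phi(p)$ and put
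\[
\varphi(T)=\max\Bigl(|A|,\ \sup_{p:A\to T}\varphi_p(T)\Bigr).
\]
This is monotone, and below $\kappa$ by inaccessibility. Let $\bX=(X,P)$
be $\lambda$-closed for $\varphi$, so that $|A|<\lambda$, and let
$(g,y)\in(\Delta_A\Phi)_0\bX$. Put $p=Pg$. For $T\subseteq\ran\bX$ of size
less than $\lambda$ we have
\[
\varphi_p(T)\le\varphi_p(T\cup p[A])\le\varphi(T\cup p[A])<\lambda.
\]
Hence $y\in\Phi(p)_0\bX$ has a support $Z$ of size less than $\lambda$.
By~\eqref{eq:star}, $Z\cup g[A]$ supports $(g,y)$.
\end{proof}

Suppose that $F$ preserves split cartesian morphisms. Regard a small set
$T$ of objects as a family indexed by itself, and put
$F^\sharp T=\ran FT$. If $\ran\bX\subseteq T$, there is a split cartesian
morphism $\bX\to T$, and so $\ran F\bX\subseteq F^\sharp T$. In particular
$F^\sharp$ is monotone.

\begin{proposition}\label{prop:compose}
Gauged functors are closed under composition, and so are bounded functors.
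\end{proposition}
\begin{proof}
Let $F$ and $G$ have gauges $\varphi$ and $\psi$. We show that
$\chi(T)=\max(\varphi(T),\psi(F^\sharp T))$, which is constant if
$\varphi$ and $\psi$ are, is a gauge for $GF$. Let $\bX=(X,P)$ be
$\lambda$-closed for $\chi$. By regularity, any set $W\subseteq F_0\bX$ of
size less than $\lambda$ has a common support $Z_W$ of size less than
$\lambda$. The objects indexed by $W$ then belong to $F^\sharp(P[Z_W])$,
so $F\bX$ is $\lambda$-closed for $\psi$. Thus each $z\in G_0F\bX$ has a
support $W$ of size less than $\lambda$. The inclusion of $(F\bX)|W$
factors through $F(\bX|Z_W)\to F\bX$, so $Z_W$ supports $z$ with respect
to $GF$.
\end{proof}

\begin{remark}
The polynomial codes of~\cite{GMNS} also denote gauged functors. These are
built from identities, constants and relabellings, which are bounded, using
small products and dependent sums. An $A$-indexed product has gauge
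$\max(|A|,\sup_a\varphi_a)$. The sum over $x\in F_0\bX$ of the families
$G_e\bX$, where $e=F_1\bX\,x$, has gauge
$\max(\varphi(T),\sup_{e\in F^\sharp T}\psi_e(T))$: argue as in
Proposition~\ref{prop:gauged}, with a support of $x$ in place of $g[A]$.
\end{remark}

\subsection{Narrow categories}

Next we identify categories over which gauges can always be taken
constant.

\begin{definition}
A functor $H:\D\to\Set$ has \emph{bounded values} if
$\sup_d|Hd|<\kappa$. A category $\C$ is \emph{narrow} if, for each small
set $A$, every functor $\C^A\to\Set$ has bounded values.
\end{definition}

We will build functors by a standard device from the theory of set
functors. Let $E$ be a functor from $\D$ to sets of any size, and let
$N(d)\subseteq E(d)$ be small subsets whose complements form a subfunctor.
The \emph{collapse of $E$ onto $N$} is the functor $\D\to\Set$ given by
$d\mapsto\{\ast\}+N(d)$. An arrow $f:d\to d'$ sends $x\in N(d)$ to
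$E(f)x$ if this lies in $N(d')$, and sends everything else to $\ast$.

\begin{proposition}\label{prop:locsmall}
A locally small category is narrow if and only if it is essentially small.
\end{proposition}
\begin{proof}
If $\C$ is essentially small then so is $\C^A$, and hence every functor
$\C^A\to\Set$ has bounded values. Otherwise, choose pairwise
non-isomorphic objects $c_\alpha$ for $\alpha<\kappa$. Let
$E(d)=\sum_{\alpha<\kappa}\alpha\times\Hom(c_\alpha,d)$, and let $N(d)$
consist of the triples whose last component is a split monomorphism. If
$fm$ is split monic then so is $m$, so the complements form a subfunctor.
A retract of $d$ is determined up to isomorphism by the associated
idempotent on $d$. Therefore fewer than $\kappa$ of the $c_\alpha$ are
retracts of $d$, and $N(d)$ is small. The collapse of $E$ onto $N$ has at
least $|\alpha|$ elements at $c_\alpha$, so $\C$ is not narrow.
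\end{proof}

\begin{example}
Local smallness matters here. The category of all subsets of $\kappa$ and
all functions between them has $\kappa$ isomorphism classes. It is narrow,
since each object of its $A$th power is a retract of one of the $2^{|A|}$
tuples with entries $\emptyset$ and $\kappa$.
\end{example}

\begin{proposition}\label{prop:narrow}
If $\C$ is narrow, every generalised $\pIR$ functor is bounded.
\end{proposition}
\begin{proof}
Again we use induction, and only $\Delta_A\Phi$ needs attention. Each
$\Phi(p)$ has supports of size at most some $\nu_p<\kappa$. It suffices to
find a bound $\nu$ which works for all $p$, since $|A|+\nu$ is then a
bound for $\Delta_A\Phi$.

Suppose there is none. For each cardinal $\nu<\kappa$, choose $p_\nu$ and
$\bX_\nu$ such that some element of $\Phi(p_\nu)_0\bX_\nu$ has no support
of size at most $\nu$. Define a functor on $\C^A$ by
\[
E(p)=\sum_{\nu<\kappa}\nu\times\Phi(p)_0\bX_\nu,
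\]
and let $N(p)$ consist of those $(\nu,i,x)$ for which $x$ has no support
of size at most $\nu$. Such triples have $\nu<\nu_p$, so $N(p)$ is small.
The complements form a subfunctor, because arrows of $\C^A$ act by natural
transformations, which preserve supports. The collapse of $E$ onto $N$ has
at least $\nu$ elements at $p_\nu$, contradicting narrowness.
\end{proof}

\section{Positive Codes Do Not Compose}\label{sec:comp}

We now show that composites of $\pIR$ functors need not be definable by
codes. As suggested by the reduction in~\cite{GMNS}, we look at powers.
The obstruction is that each element of an $\pIR$ functor reads its
arguments in finitely many rounds, and that morphisms of $\C$ can detect
the order of these rounds.

\begin{lemma}\label{lem:rounds}
Let $F$ be isomorphic to a generalised $\pIR$ functor, and let
$z\in F_0\bX$. There is a finite list $Z_1,\dots,Z_r$ of subsets of $X$,
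whose union supports $z$, with the following property. Suppose that
$m=(h,k)$ and $m'=(h',k')$ are morphisms $\bX\to\bY$ with
$F_0(m)z=F_0(m')z$. If $k_x$ and $k'_x$ are identities for all
$x\in Z_1\cup\dots\cup Z_{i-1}$, then $h$ and $h'$ agree on $Z_i$.
\end{lemma}
\begin{proof}
The statement is invariant under isomorphism of functors, so we may use
induction on Definition~\ref{def:gen}. For a constant functor take the
empty list, and for a coproduct take the list from the relevant summand.
For $z=(g,y)$ in $(\Delta_A\Phi)_0\bX$, take $Z_1=g[A]$ followed by the
list for $y\in\Phi(Pg)_0\bX$. The union supports $z$ by~\eqref{eq:star}.
The equation $F_0(m)z=F_0(m')z$ gives $hg=h'g$, which is the case $i=1$.
For $i>1$, both $k$ and $k'$ are identities on $g[A]$. Then
\eqref{eq:star} gives $\Phi(Pg)_0(m)y=\Phi(Pg)_0(m')y$, and the induction
hypothesis applies.
\end{proof}

To exploit this we need codes which require many rounds. Let $\C$ be
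locally small and fix an object $c$. Define functors
$\Tr_n:\Fam(\C)\to\Set$ of labelled trees by
\[
\Tr_0\bX=1,\qquad
\Tr_{n+1}\bX=\sum_{x\in X}(\Tr_n\bX)^{\Hom(Px,c)},
\]
where $m=(h,k)$ sends $(x,t)$ to
$\bigl(hx,\ b\mapsto\Tr_n(m)(t(b\circ k_x))\bigr)$.

\begin{lemma}\label{lem:trees}
There are functors $\tau_n:\Set^{\op}\to\pIR(\C)$ with
$\sem{\tau_nA}_0\bX\cong(\Tr_n\bX)^A$, naturally in $A$ and $\bX$.
\end{lemma}
\begin{proof}
Let $\tau_0$ be constant at $\iota\,c$, and put
\[
\tau_{n+1}A=\delta_A\Bigl(p\mapsto
\tau_n\bigl(\textstyle\sum_{a\in A}\Hom(pa,c)\bigr)\Bigr).
\]
The argument of $\delta_A$ is a composite of two contravariant functors,
as required. For $u:A'\to A$ let $\tau_{n+1}u=\mor\delta(u,\rho)$, where
$\rho_p$ is $\tau_n$ applied to $(a',b)\mapsto(ua',b)$. These maps are
natural in $p$ and functorial in $u$. By induction, an element of
$\sem{\tau_{n+1}A}_0\bX$ is a map $g:A\to X$ together with a tree in
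$\Tr_n\bX$ for each $a\in A$ and $b:P(ga)\to c$. This is an element of
$(\Tr_{n+1}\bX)^A$. A morphism $m=(h,k)$ replaces $g$ by $hg$, reindexes
along $(a,b)\mapsto(a,b\circ k_{ga})$ and applies $\Tr_n(m)$, while $u$
acts by precomposition. Thus the bijection is natural.
\end{proof}

\begin{theorem}\label{thm:comp}
Let $\C$ be locally small and not equivalent to a discrete category. There
are codes $\gamma,\gamma'\in\pIR(\C)$ such that
$\sem{\gamma'}\circ\sem\gamma$ is not isomorphic to any generalised $\pIR$
functor.
\end{theorem}
\begin{proof}
A category in which all arrows are split monic is a groupoid. Hence $\C$
has either
\begin{enumerate}[label=(\alph*)]
\item an arrow $f:c\to d$ which is not split monic, or
\item an automorphism $f:c\to c$ other than the identity.
\end{enumerate}
Using this $c$, let $\gamma=\sigma_\N(n\mapsto\tau_n1)$ and
$\gamma'=\delta_\N(p\mapsto\iota\,c)$. Their composite $F$ satisfies
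$F_0\bX\cong(\sum_n\Tr_n\bX)^\N$.

Let $X$ be the set of pairs $(n,w)$, where $w$ is a word of length less
than $n$ over the alphabet $\Hom(c,c)$, and let $P$ be constant at $c$.
Let $t_n\in\Tr_n\bX$ be the tree whose node at address $w$ has label
$(n,w)$, and let $z=(n,t_n)_{n\in\N}\in F_0\bX$. Every element of $X$
occurs exactly once as a label in $z$. In particular, the only support of
$z$ is $X$.

Suppose that Lemma~\ref{lem:rounds} applies to $F$, giving a cover
$Z_1,\dots,Z_r$ of $X$. Let $\ell(x)$ be the least $i$ with $x\in Z_i$. We
claim that $\ell(x)<\ell(y)$ whenever $x=(n,w)$ and $y=(n,w\cdot\id_c)$
are both in $X$. It suffices to find parallel morphisms $(h,k)$ and
$(h',k')$ which agree on $z$, such that $k$ and $k'$ are identities away
from $x$, and $hy\ne h'y$. Indeed, if $\ell(x)\ge\ell(y)$, these
contradict the lemma for $i=\ell(y)$.

In case (a), let $Y=X+\{y'\}$, with $Qx=d$ and $Q=c$ elsewhere. Let
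$k=k'$ be $f$ at $x$ and the identity elsewhere. Let $h$ be the inclusion,
and let $h'$ differ from $h$ only by $h'y=y'$. Below the node $x$, both
morphisms retain only subtrees in directions $b\circ f$ with $b:d\to c$.
None of these directions is $\id_c$. So both morphisms discard the node
$y$, and they agree on $z$.

In case (b), let $(h',k')$ be the identity of $\bX$. Let $k$ be $f$ at $x$
and the identity elsewhere. Put
$h(n,w\cdot b\cdot v)=(n,w\cdot(b\circ f^{-1})\cdot v)$ for all letters
$b$ and words $v$, and let $h$ fix the remaining labels. Then $k$ permutes
the subtrees below $x$, and the relabelling $h$ undoes this permutation.
So $(h,k)$ fixes $z$, but $hy=(n,w\cdot f^{-1})\ne y$.

This proves the claim. Now take $n=r+1$. Along the words
$\id_c\cdots\id_c$ of lengths $0,\dots,r$, the function $\ell$ takes $r+1$
distinct values in $\{1,\dots,r\}$, which is absurd.
\end{proof}

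Composition thus fails over $\Set$, $\Set^{\op}$ and $\Set^{\cong}$, and
already over the two-element group and the poset $0<1$. Adding morphisms
between codes cannot repair this.

\section{Initiality from Plain $\IR$}\label{sec:plain}

Before turning to the set-theoretic model, we show that colimits in $\C$
are not needed in type theory either. In this section only, we work in
extensional type theory with the type $\pIR(\C)$ and with Dybjer and
Setzer's rules for $\IR$, and we assume that the hom-types of $\C$ are
sets.

For $x\in\sem\gamma_0\bX$, define by recursion on $\gamma$ a set $\Pos(x)$
of recursive positions and a map $e_x:\Pos(x)\to X$. For $\iota$ there are
no positions. For $x=(a,y)$ in a $\sigma$ code we use those of $y$. For
$x=(g,y)$ in $\delta_AF$ we put $\Pos(x)=A+\Pos(y)$ and $e_x=[g,e_y]$. We
view $e_x$ as a split cartesian morphism $(\Pos(x),Pe_x)\to\bX$. The same
recursion gives an element $\tilde x$ with
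$\sem\gamma_0(e_x)\tilde x=x$: in the $\delta$ case,
\eqref{eq:star} allows us to take
$\tilde x=(\mathsf{inl},\sem{F(Pg)}_0(\mathsf{inr})\tilde y)$.

Forgetting the action on morphisms turns $\gamma$ into a plain $\IR$ code,
whose functor agrees with $\sem\gamma$ on objects and on split cartesian
morphisms~\cite[Proposition~6.2]{GMNF}. For this code, the rules
of~\cite{DS99,DS03} provide a family $\bU=(U,T)$, a split cartesian
morphism $\inn:\sem\gamma\bU\to\bU$, and the following elimination
principle. Let $M$ be a family of types over $U$, and suppose that we have
$s(x,v):M(\inn\,x)$ for all $x:\sem\gamma_0\bU$ and
$v:\prod_{i:\Pos(x)}M(e_xi)$. Then there is $r:\prod_uM(u)$ with
$r(\inn\,x)=s(x,r\circ e_x)$.

\begin{proposition}
The algebra $(\bU,\inn)$ is an initial $\sem\gamma$-algebra in $\Fam(\C)$.
\end{proposition}
\begin{proof}
Let $a:\sem\gamma\bY\to\bY$ be an algebra, with $\bY=(Y,Q)$. We identify
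morphisms $(X,P)\to\bY$ with elements of $\prod_x\sum_y\Hom(Px,Qy)$, and
put $M(u)=\sum_y\Hom(Tu,Qy)$. An induction hypothesis $v$ is then a
morphism $(\Pos(x),Te_x)\to\bY$. Define
$s(x,v)=(a\circ\sem\gamma v)(\tilde x)$. This has type $M(\inn\,x)$,
since $\sem\gamma e_x$ and $\inn$ are split cartesian. For every morphism
$r:\bU\to\bY$, functoriality gives
$s(x,r\circ e_x)=(a\circ\sem\gamma r)(x)$. So $r$ is a homomorphism
exactly when it satisfies the recursion equation. Elimination provides
such an $r$. Elimination into the equality types $ru=r'u$, with function
extensionality, shows that it is unique.
\end{proof}

\section{Existence and Non-Existence of Initial Algebras}\label{sec:exist}

We return to the model $\Set=V_\kappa$, and prove the two halves of the
main theorem in turn.

\subsection{Building initial algebras}

The initial chain of an endofunctor $F$ has $\bW_0=0$ and
$\bW_{\alpha+1}=F\bW_\alpha$, with colimits at limit stages. We use
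Ad\'amek's theorem~\cite{Adamek}: if the chain is defined up to stage
$\lambda$ and $\bW_\lambda\to\bW_{\lambda+1}$ is invertible, then its
inverse is an initial $F$-algebra. It was observed
in~\cite[Lemma~7.1]{GMNF} that the initial chain of an $\pIR$ functor is
split cartesian. Colimits of such chains require nothing of $\C$.

\begin{lemma}\label{lem:chain}
Every chain of embeddings in $\Fam(\C)$ of length less than $\kappa$ has a
colimit, given by the union. A cocone of split cartesian morphisms, or of
embeddings, induces a morphism of the same kind. Consequently the initial
chain of a gauged endofunctor is defined at all stages below $\kappa$, and
consists of embeddings.
\end{lemma}
\begin{proof}
Identify the index sets with their images in their colimit $X$, which is
small. The labellings agree, and so define a family $(X,P)$. A morphism
$(X,P)\to(Y,Q)$ is a choice, separately for each $x$, of an index $y$ and
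an arrow $Px\to Qy$. A cocone is exactly the same data. Being split
cartesian is checked on single indices and injectivity on pairs of
indices, so both pass to the union. The last assertion follows by
transfinite induction.
\end{proof}

The next proof adapts Dybjer and Setzer's closure argument~\cite{DS99}.

\begin{proposition}\label{prop:suff}
Let $F$ be a gauged endofunctor on $\Fam(\C)$. If $\kappa$ is Mahlo or $F$
is bounded, then $F$ has an initial algebra with split cartesian structure
map.
\end{proposition}
\begin{proof}
Let $\varphi$ be a gauge, constant if possible. Under either hypothesis,
some regular $\lambda$ is closed under
$\alpha\mapsto\varphi(\ran\bW_\alpha)$. Any subset of $\ran\bW_\lambda$ of
size less than $\lambda$ lies in $\ran\bW_\alpha$ for some
$\alpha<\lambda$, so $\bW_\lambda$ is $\lambda$-closed. Each element of
$F_0\bW_\lambda$ therefore has a support contained in some $\bW_\alpha$
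with $\alpha<\lambda$, and so comes from $F\bW_\alpha=\bW_{\alpha+1}$.
Hence the embedding $\bW_\lambda\to\bW_{\lambda+1}$ is surjective, and
thus invertible.
\end{proof}

A single Mahlo cardinal also supports definitions nested inside one
another. To state this, we identify $\Fam(\B+\C)$ with
$\Fam(\B)\times\Fam(\C)$.

\begin{proposition}\label{prop:mu}
Let $\kappa$ be Mahlo and let $F:\Fam(\B+\C)\to\Fam(\C)$ be gauged. Then
each $F(\bX,-)$ has an initial algebra $\mu\bX$, and these can be chosen
so that $\mu:\Fam(\B)\to\Fam(\C)$ is gauged.
\end{proposition}
\begin{proof}
The functor $\bY\mapsto(\bX,\bY)$ is bounded, so
Propositions~\ref{prop:compose} and~\ref{prop:suff} provide $\mu\bX$. For
$m:\bX\to\bX'$, the morphism $\mu m$ is the one induced between the two
initial chains at any stage where both have converged. By
Lemma~\ref{lem:chain} and induction on stages, $\mu$ preserves split
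cartesian morphisms and embeddings.

Let $\varphi$ be a gauge for $F$, put
$\chi(T)=\varphi(T\sqcup\mu^\sharp T)$, and let $\bX$ be $\lambda$-closed
for $\chi$. Let $\bV$ be the subfamily of $\mu\bX$ on the elements with a
support of size less than $\lambda$. For $|Z|<\lambda$, the embedding
$\mu(\bX|Z)\to\mu\bX$ lands in $\bV$. By regularity, any set of fewer than
$\lambda$ indices of $(\bX,\bV)$ lies in the image of
$(\bX|Z,\mu(\bX|Z))$ for one such $Z$. It follows first that $(\bX,\bV)$
is $\lambda$-closed for $\varphi$, and then that each element of
$F_0(\bX,\bV)$ comes from some $F_0(\bX|Z,\mu(\bX|Z))$. By naturality, the
structure map sends this element into $\bV$. So $\bV$ is a subalgebra, and
$\bV=\mu\bX$ by initiality. Thus $\chi$ is a gauge for $\mu$.
\end{proof}

\subsection{Recovering the Mahlo property}

For the converse, we would like a code which generates a set of ordinals
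closed under a given function and under suprema indexed by its own
members, as in Levy's generation principles~\cite{Levy}. We can represent
ordinals by objects, but a code must also read them back, and must do so
functorially. Our solution is to let an object have a small family of
readings. A morphism either preserves a reading or turns it into an error
value $\infty$.

Let $\K_0$ be the set $\kappa$ with the \emph{discrete} order, and let
$\K_\infty$ be $\K_0$ with a greatest element $\infty$ adjoined. We write
$\sqsubseteq$ for these orders and regard them as categories.

\begin{lemma}\label{lem:read}
Suppose that some $H:\D\to\Set$ does not have bounded values. Then, for
$\K=\K_0$ or for $\K=\K_\infty$, there are functors
\[
d:\K\to\D\qquad\text{and}\qquad S:\D\to\Fam(\K)
\]
such that the objects $d_\alpha$ for $\alpha<\kappa$ are pairwise
non-isomorphic and $\alpha\in\ran S(d_\alpha)$.
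\end{lemma}
\begin{proof}
Suppose first that, for each object $t$, the cardinals $|Hp|$ of the
objects $p$ admitting an arrow $p\to t$ are bounded below $\kappa$. Take
$\K=\K_0$, and choose $d_\alpha$ with $|Hd_\alpha|$ strictly increasing in
$\alpha$. Then $|Hd_\alpha|\ge\alpha$, so the set
\[
S(p)=\{\alpha<\kappa\mid\text{there is an arrow }d_\alpha\to p\}
\]
is small. Regard it as a family indexed by itself, and let arrows act by
inclusion.

Otherwise, there is an object $t$ for which these cardinals are unbounded.
Take $\K=\K_\infty$ and $d_\infty=t$, and choose arrows $d_\alpha\to t$
with $|Hd_\alpha|$ strictly increasing. This defines a functor $d$, as
$\K$ has no composable pair of non-identity arrows. Let
$E(p)=\sum_{\alpha<\kappa}(Hp)^\alpha$, and let $N(p)$ be its small subset
of injective maps. The complements form a subfunctor, so we may take $S_0$
to be the collapse of $E$ onto $N$. Label an injection $\alpha\to Hp$ by
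$\alpha$, and label $\ast$ by $\infty$. Every arrow of $\D$ either
preserves the label of an element or changes it to $\infty$, so we obtain
a functor $S:\D\to\Fam(\K)$. Finally, $\alpha\in\ran S(d_\alpha)$ because
$|Hd_\alpha|\ge\alpha$.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $\C$ is not narrow. For every $f:\kappa\to\kappa$ there is a
code $\gamma_f\in\pIR(\C)$ such that, if $\sem{\gamma_f}\bU\cong\bU$ for
some family $\bU$, then some regular $\lambda<\kappa$ is closed under $f$.
\end{proposition}
\begin{proof}
Choose a small set $A$ such that Lemma~\ref{lem:read} applies to
$\D=\C^A$, and let $\K$, $d$ and $S$ be as it provides. If $\K=\K_0$, all
clauses below which mention $\infty$ are to be omitted.

\emph{The code.} Any functor $G:\K\to\pIR(\C)$ gives a functor
$G^\sigma:\Fam(\K)\to\pIR(\C)$, with
\[
G^\sigma(B,r)=\sigma_B(G\circ r),\qquad
G^\sigma(h,k)=\mor\sigma(h,\,b\mapsto G(k_b)).
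\]
We output tuples by the functor $O:\K\to\pIR(\C)$ given by
$O(j)=\sigma_A(a\mapsto\iota\,d_j(a))$. On $j\sqsubseteq j'$ it is the
identity on $A$, and $\mor\iota$ of the components of $d_j\to d_{j'}$.

For $\alpha<\kappa$, define $\theta_\alpha:\K^\alpha\to\K$ as follows. If
$u$ takes the value $\infty$, then $\theta_\alpha(u)=\infty$. Otherwise
$\theta_\alpha(u)$ is the least ordinal strictly greater than $\alpha$,
all $u(i)$ for $i<\alpha$, and all $f(\beta)$ for $\beta\le\alpha$. This
map is monotone for $\sqsubseteq$, because $u\sqsubseteq u'$ implies that
$u=u'$ or that $u'$ takes the value $\infty$. We therefore have a functor
$M_\alpha:\C^{\alpha\times A}=\D^\alpha\to\Fam(\K)$ given by
\[
M_\alpha(q)=\Bigl(\prod_{i<\alpha}S_0(q_i),\ \
s\mapsto\theta_\alpha\bigl(i\mapsto S_1(q_i)(s_i)\bigr)\Bigr).
\]
Now define $\Gamma:\K\to\pIR(\C)$ on objects by
\[
\Gamma(\alpha)=\delta_{\alpha\times A}(O^\sigma\circ M_\alpha),\qquad
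\Gamma(\infty)=\delta_\emptyset\bigl(q\mapsto O^\sigma(1,\infty)\bigr).
\]
The family $(1,\infty)$ is terminal in $\Fam(\K_\infty)$, so the unique
morphisms $!_q:M_\alpha(q)\to(1,\infty)$ are natural in $q$. We may
therefore put
\[
\Gamma(\alpha\sqsubseteq\infty)=
\mor\delta\bigl(\emptyset\to\alpha\times A,\ q\mapsto O^\sigma(!_q)\bigr).
\]
There are no non-trivial composites in $\K$ to check, so $\Gamma$ is a
functor. Our code is
\[
\gamma_f=O(\omega)+\delta_A(\Gamma^\sigma\circ S).
\]

\emph{Its fixed points.} Say that a family $(X,P)$ \emph{contains}
$p\in\D$ if $Pg\cong p$ for some $g:A\to X$. Isomorphic families contain
the same tuples. Suppose that $\bU=(U,T)\cong\sem{\gamma_f}\bU$, and let
\[
I=\{\alpha<\kappa\mid\bU\text{ contains }d_\alpha\}.
\]
The set $I$ is small, since $U^A$ is small and the $d_\alpha$ are pairwise
non-isomorphic. If $\sem{O(\beta)}\bU\cong(A,d_\beta)$ is a summand of
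$\sem{\gamma_f}\bU$ for some $\beta<\kappa$, then $\beta\in I$. In
particular $\omega\in I$. We claim that
\begin{equation}\label{eq:closed}
\alpha\in I\text{ and }u:\alpha\to I
\quad\text{imply}\quad\theta_\alpha(u)\in I.
\end{equation}
Choose $g,g_i:A\to U$ with $Tg\cong d_\alpha$ and $Tg_i\cong d_{u(i)}$ for
$i<\alpha$. As $\K$ is a poset, isomorphic objects of $\Fam(\K)$ have the
same range. So there are $s\in S_0(Tg)$ with label $\alpha$ and
$s_i\in S_0(Tg_i)$ with label $u(i)$. The choices $g$ and $s$ select a
summand $\sem{\Gamma(\alpha)}\bU$ of $\sem{\gamma_f}\bU$. Within it, the
choices $(g_i)_i$ and $(s_i)_i$ select the summand
$\sem{O(\theta_\alpha(u))}\bU$. This proves~\eqref{eq:closed}.

Let $\lambda=\sup I<\kappa$. Applying~\eqref{eq:closed} to constant maps
$u$ shows that $I$ has no greatest element, so $\lambda$ is a limit
ordinal above $\omega$ and $I\subseteq\lambda$. It also shows that
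$\lambda$ is closed under $f$: if $\beta\le\alpha\in I$, then
$f(\beta)<\theta_\alpha(u)<\lambda$. Finally, if
$\operatorname{cf}\lambda<\lambda$, choose $\alpha\in I$ with
$\alpha\ge\operatorname{cf}\lambda$ and a map $u:\alpha\to I$ with cofinal
range. Then $\theta_\alpha(u)\ge\lambda$, contradicting~\eqref{eq:closed}.
Hence $\lambda$ is regular.
\end{proof}

We can now state exactly when positive inductive-recursive types exist.

\begin{theorem}\label{thm:main}
Let $\kappa$ be inaccessible and let $\C$ be any category. The following
are equivalent.
\begin{enumerate}
\item Every finite composite of generalised $\pIR$ functors on $\Fam(\C)$
has an initial algebra.
\item Every $\pIR$ functor on $\Fam(\C)$ has an initial algebra.
\item Every $\pIR$ functor on $\Fam(\C)$ has a fixed point up to
isomorphism.
\item The cardinal $\kappa$ is Mahlo, or $\C$ is narrow.
\end{enumerate}
If $\C$ is locally small, these hold if and only if $\kappa$ is Mahlo or
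$\C$ is essentially small.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lambek's Lemma.
Proposition~\ref{prop:nec} shows that (iii) implies (iv). By
Propositions~\ref{prop:gauged}, \ref{prop:compose} and~\ref{prop:narrow},
the composites in (i) are gauged, and they are bounded if $\C$ is narrow.
So (iv) implies (i) by Proposition~\ref{prop:suff}. The last sentence is
Proposition~\ref{prop:locsmall}.
\end{proof}

\begin{example}
The category $\Fam(\Set^{\op})$ is the category of containers, which is
used in~\cite{GMNF} to represent nested data types. All $\pIR$ functors on
containers have initial algebras if and only if $\kappa$ is Mahlo. The
same holds with $\Set^{\op}$ replaced by $\Set$, by $\Set^{\cong}$, or by
any poset with at least $\kappa$ elements.
\end{example}

\begin{remark}
The codes $\gamma_f$ nest $\delta$ only twice, and this is optimal. A code
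without $\delta$ denotes a constant functor. Hence a code in which no
$\delta$ occurs below another denotes a bounded functor, which has an
initial algebra for every $\kappa$ and $\C$.
\end{remark}

\section{Conclusions and Future Work}

In the standard set-theoretic model, the existence of positive
inductive-recursive types is a matter of size alone. Colimits in $\C$ play
no role, and functoriality of codes does not remove the need for a Mahlo
cardinal unless $\C$ is narrow. Functoriality does restrict what the codes
can express, as the failure of composition shows.

Over a Mahlo universe, gauged functors are closed under both composition
and parametrised initial algebras. It would be useful to have a syntax over
arbitrary categories with the same closure properties. By
Theorem~\ref{thm:comp}, this calls for new constructors rather than new
morphisms, and a positive version of the polynomial codes of~\cite{GMNS}
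is a natural candidate. We would also like to know whether
Proposition~\ref{prop:nec}, whose proof uses choice and excluded middle,
has a constructive counterpart for categories such as $\Set^{\op}$.

\begin{thebibliography}{GMNS17}

\bibitem[Ad\'a74]{Adamek}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
\emph{Comment. Math. Univ. Carolinae}, 15(4):589--602, 1974.

\bibitem[DS99]{DS99}
P.~Dybjer and A.~Setzer.
A finite axiomatization of inductive-recursive definitions.
In \emph{TLCA 1999}, LNCS 1581, pages 129--146. Springer, 1999.

\bibitem[DS03]{DS03}
P.~Dybjer and A.~Setzer.
Induction-recursion and initial algebras.
\emph{Ann. Pure Appl. Logic}, 124(1--3):1--47, 2003.

\bibitem[Dyb00]{Dyb}
P.~Dybjer.
A general formulation of simultaneous inductive-recursive definitions in
type theory.
\emph{J. Symbolic Logic}, 65(2):525--549, 2000.

\bibitem[GMN15]{GMNF}
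N.~Ghani, L.~Malatesta and F.~Nordvall Forsberg.
Positive inductive-recursive definitions.
\emph{Log. Methods Comput. Sci.}, 11(1:13):1--21, 2015.

\bibitem[GMNS17]{GMNS}
N.~Ghani, C.~McBride, F.~Nordvall Forsberg and S.~Spahn.
Variations on inductive-recursive definitions.
In \emph{MFCS 2017}, LIPIcs 83, article 63, 2017.

\bibitem[Lev21]{Levy}
P.~B.~Levy.
Broad infinity and generation principles.
arXiv:2101.01698, 2021.

\end{thebibliography}

\end{document}
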